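# A short proof of the Burns–Sakamoto–Sano theorem on Euler, Kolyvagin and Stark systems for $\mathbb G_m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burns, Sakamoto and Sano proved that higher rank Euler systems of units give rise to Kolyvagin systems. They also proved that the modules of Kolyvagin and Stark systems are isomorphic, free of rank one, and compute the Fitting ideal of the class group. We give a short, self-contained proof using only classical algebraic number theory and linear algebra. The proof also removes their extra hypothesis at $p=3$.

## 1. The theorem

### Notation

Let $K$ be a number field, $p$ an odd prime and $\omega$ the Teichmüller character. Let $\chi:G_K\to\overline{\mathbb Q}_p^\times$ have finite order prime to $p$ and cut out the field $L$. Put
$$\Delta=\mathrm{Gal}(L/K),\qquad \mathcal O=\mathbb Z_p[\operatorname{im}\chi],\qquad k=\mathcal O/p.$$
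The functor $Y\mapsto Y_\chi=\mathcal O\otimes_{\mathbb Z[\Delta]}Y$ is exact. For a finite abelian $p$-extension $B/K$ we consider the Galois modules
$$X_B=((LB)^\times)_\chi,\qquad U_B=(\mathcal O_{LB}^\times)_\chi,$$
written additively.

Fix such an extension $F/K$, with group $\Gamma$, and put $E=LF$. Fix a finite set $S$ of places containing the archimedean places and those ramified in $E$. Let $r$ be the number of archimedean places of $K$ that split completely in $L$. We assume throughout:

**(H1)** $\chi\ne1,\omega$; no prime ramified in $F$ splits completely in $L$; and $r\geq1$.

Let $K(1)$ and $K(q)$ be the maximal $p$-extensions inside the Hilbert class field $H_K$ and the ray class field modulo a prime $q\nmid p$. The group $G_q=\mathrm{Gal}(K(q)/K(1))$ is the $p$-part of $(\mathcal O_K/q)^\times/\mathcal O_K^\times$. Fix a generator $\sigma_q$. Its order $M_q$ divides $\mathrm Nq-1$, and $p^m\mid M_q$ exactly when $q$ splits completely in
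$$K^{[m]}=K(\mu_{p^m},(\mathcal O_K^\times)^{1/p^m}).$$
Let $\mathcal P_m$ be the set of primes $q\notin S$, $q\nmid p$, that split completely in $EH_KK^{[m]}$. The letters $n,d,b$ denote square-free products of such primes, and $\nu(n)$ is the number of prime factors of $n$.

For a module $Y$ over a commutative ring, $\bigcap^iY$ is the module of alternating $i$-linear forms on the dual $Y^*$. If $f\in Y^*$ and $x\in\bigcap^iY$, then $f(x)$ denotes $x$ with $f$ inserted as first argument.

### Euler systems

Let $\mathcal K/K$ be an abelian pro-$p$ extension containing $F$ and almost all $K(q)$. Let $S(B)$ be the union of $S$ and the primes ramified in $B$. The module $\mathrm{ES}_r$ consists of families $c_B\in\bigcap^r_{\mathcal O[\mathrm{Gal}(B/K)]}U_B$, for $B\subset\mathcal K$ finite over $K$, such that
$$\mathrm N^r_{B'/B}\,c_{B'}=\prod_{q\in S(B')\setminus S(B)}(1-\mathrm{Fr}_q^{-1})\,c_B\qquad(B\subset B').$$
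Here $\mathrm N^r_{B'/B}$ is the $r$-th exterior power of the norm. Euler systems will be studied under the following hypothesis.

**(H2)** Either (a) $\mathcal K$ contains a $\mathbb Z_p$-power extension of $K$, unramified outside $S$, in which no finite prime splits completely, or (b) $L\not\subset K(\mu_p)$.

### Kolyvagin and Stark systems

Fix $m\ge1$ and put $M=p^m$, $A=\mathcal O/M$, $R=A[\Gamma]$ and $H=X_F/M$. Fix a place $Q$ of $\overline{\mathbb Q}$ above each prime $q$. The formulas
$$v_q(x)=\sum_{g\in\Delta\times\Gamma}\mathrm{ord}_Q(gx)\,g^{-1},\qquad \varphi_q(x)=\sum_{g\in\Delta\times\Gamma}\log_{\sigma_q}(\mathrm{rec}_Q(gx))\,g^{-1}$$
define $R$-linear maps $H\to R$. In the second, $q\in\mathcal P_m$ and $\mathrm{rec}_Q:E_Q^\times=K_q^\times\to G_q$ is the reciprocity map. Put
$$\mathcal S^n=\{x\in H:v_q(x)=0\text{ for }q\nmid n\},\qquad \mathcal S(n)=\{x\in\mathcal S^n:\varphi_q(x)=0\text{ for }q\mid n\}.$$

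Let $\mathcal Q\subset\mathcal P_m$, and let $n$ run over square-free products of primes in $\mathcal Q$. The module $\mathrm{KS}_r(\mathcal Q)_m$ of *Kolyvagin systems* consists of families $\kappa_n\in\bigcap^r\mathcal S(n)$ with
$$v_q(\kappa_n)=\varphi_q(\kappa_{n/q})\qquad(q\mid n).$$

The module $\mathrm{SS}_r(\mathcal Q)_m$ of *Stark systems* consists of families $\epsilon_n\in\bigcap^{r+\nu(n)}\mathcal S^n$ with the following property. Label the first $\nu(n)$ arguments by the primes dividing $n$, using a fixed ordering of all primes. Then inserting $v_q$ in the argument labelled $q$ gives $\epsilon_{n/q}$.

The *regulator* $\mathcal R(\epsilon)_n$ is obtained from $\epsilon_n$ by inserting $-\varphi_q$ in the argument labelled $q$, for every $q\mid n$. Since $R$ is self-injective, $\bigcap^i\ker f=\{x\in\bigcap^iY:f(x)=0\}$ for $f\in Y^*$. The alternating property therefore shows that $\mathcal R(\epsilon)$ is a Kolyvagin system.

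These are the definitions of [BSS4], with each $G_q$ trivialized by $\sigma_q$. Write $\mathrm{KS}_r$ and $\mathrm{SS}_r$ for the inverse limits over $m$, with $\mathcal Q=\mathcal P_m$. The transition maps are constructed in §4.

**Theorem.** *Assume* (H1).

1. *If* (H2) *holds, there is a unique $\mathcal O[[G_K]]$-linear map $\mathcal D:\mathrm{ES}_r\to\mathrm{KS}_r$ with $\mathcal D(c)_1=c_F$. It is the Kolyvagin derivative, given explicitly in §5.*
2. *The regulator $\mathcal R:\mathrm{SS}_r\to\mathrm{KS}_r$ is an isomorphism of free $\mathcal O[\Gamma]$-modules of rank one. Every basis $\kappa$ of $\mathrm{KS}_r$ satisfies*
$$\operatorname{im}(\kappa_1)=\mathrm{Fitt}^0_{\mathcal O[\Gamma]}(\mathrm{Cl}(E)_\chi)=\mathrm{Fitt}^0_{\mathbb Z[\Delta\times\Gamma]}(\mathrm{Cl}(E))_\chi .$$

### Previous work

This is [BSS4, Theorem 3.3], which also assumes $\chi^2\neq\omega$ when $p=3$. There, part 2 is deduced from the general theory of [BSS2, BSS3], which builds on [MR1, MR3, BS]. That theory uses Poitou–Tate duality, dual Selmer groups and the connectedness of the graph of core vertices. Part 1 is deduced from the rank reduction in [BSS2, §6.5] and an appendix that adapts [MR1, Appendix A].

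Later work extends the theory to Selmer complexes [BB, MS] and to patched cohomology [An]. Sakamoto [Sa] treats Kolyvagin systems for $p=3$ in a previously excluded setting. These works widen the scope of the theory, and I know of no shorter proof of the theorem above in the literature.

### What is new

* For part 2, one reciprocity identity and a basis exchange show that Kolyvagin systems over $k$ form a space of dimension at most one (§3). The rest follows by comparing orders of finite modules (§4). No dual Selmer groups or core vertex theory are needed. We impose at most three Chebotarev conditions at once, which is why $p=3$ is no exception.
* For part 1, one family of homomorphisms records the local behaviour of all derivative classes at a prime. One of their values gives the finite–singular relation. Expanding one determinant in two ways gives the transverse condition. This replaces the analysis of cyclic permutations in [MR1, BSS4].
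* We view exterior biduals as ordinary tensors. Change of field, change of coefficients and reduction to rank one then become immediate.

Several ideas are borrowed. Derivative operators and the exchange of auxiliary primes go back to Kolyvagin. Reduction to the residue field, formula (9) and the recursion behind (12) come from [MR1]. Rank reduction goes back to [R2]. Lemma 3 combines arguments of Kato [Ka] and Rubin [R1].

The external inputs are the unit theorem, finiteness of the class group, Hilbert 90, Kummer theory, class field theory and Chebotarev's theorem.

## 2. Preliminaries

Since $\chi\neq\omega$, the roots of unity in $LB$ have zero $\chi$-part. The multiplicative group of a number field is free modulo torsion, so $X_B$ is $\mathcal O$-free.

Let $B'/B$ have group $G$. The maps $g-1$ embed $X_{B'}/X_B$ in $\bigoplus_{g\in G}X_{B'}$, so $X_B$ is an $\mathcal O$-direct summand of $X_{B'}$. Hilbert 90 gives
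$$(X_{B'}/M)^G=X_B/M. \tag{1}$$

Let $U^n$ and $\mathrm{Cl}^n$ be the $\chi$-parts of the unit group and class group of the ring of elements of $E$ integral outside $n$. The divisor sequence, the unit theorem and $\chi\ne1$ give
$$0\to U^n/M\to\mathcal S^n\to \mathrm{Cl}^n[M]\to0,\qquad \operatorname{rank}_{\mathcal O}U^n=(r+\nu(n))|\Gamma|. \tag{2}$$

### Biduals as tensors

Let $\Lambda$ be $\mathcal O$ or $A$, let $G$ be a finite abelian group, and let $Z$ be a $\Lambda[G]$-module that is $\Lambda$-free. Let $Y\subset Z$ be a finitely generated submodule, assumed to be an $\mathcal O$-direct summand if $\Lambda=\mathcal O$.

Call $x\in Z^{\otimes i}$ (tensor power over $\Lambda$, $i\ge1$) *balanced* if each $g\in G$ has the same effect on $x$ whichever single factor it acts on. The *contractions* of $x$ are the elements $x^\lambda=(1\otimes\lambda)x\in Z$, for linear maps $\lambda:Z^{\otimes(i-1)}\to\Lambda$.

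Taking the coefficient of $1$ identifies the functor $\mathrm{Hom}_{\Lambda[G]}(-,\Lambda[G])$ with $\mathrm{Hom}_\Lambda(-,\Lambda)$. Thus $\bigcap^iY$ is the module of alternating balanced $\Lambda$-multilinear forms on $\mathrm{Hom}_\Lambda(Y,\Lambda)$. Every functional on $Y$ extends to $Z$, and $Y$ is the common kernel of the functionals vanishing on it. Hence
$$\textstyle\bigcap^iY=\{x\in Z^{\otimes i}: x\text{ is alternating and balanced, and all }x^\lambda\in Y\}.$$
This has two consequences.

**(T1)** *Alternating balanced tensors $\kappa_n\in H^{\otimes r}$ form a Kolyvagin system if and only if, for every $\lambda$, the $\kappa_n^\lambda$ form a Kolyvagin system of rank one.*

Indeed, $x(f,f_2,\dots,f_r)=f(x^\lambda)$ when $\lambda$ is the tensor product of the functionals corresponding to $f_2,\dots,f_r$.

**(T2)** *The map $\mathrm N^r_{B'/B}$ is the norm applied to one tensor factor.*

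Indeed, $u_1\wedge\dots\wedge u_r$ corresponds to the antisymmetrization of $\sum_{g_1\cdots g_r=1}g_1u_1\otimes\dots\otimes g_ru_r$, with $g_i\in\mathrm{Gal}(B'/K)$. Applying the norm to one factor gives the same expression for $B$ and the norms of the $u_i$. Such wedges span after inverting $p$.

### Socles

The socle of an $R$-module is the submodule killed by the maximal ideal. The socle of $R$ is the line spanned by $\tau=p^{m-1}\sum_{g\in\Gamma}g$. A module whose socle has dimension at most $j$ embeds in $R^j$: extend an embedding of the socle by self-injectivity, and note that a non-zero kernel would meet the socle.

Use a bar for the objects attached to $F=K$ and $m=1$, keeping the set $\mathcal Q$ unchanged. By (1), multiplication by $p^{m-1}$ identifies $\bar H=X_K/p$ with the socle of $H$.

If $q$ does not split completely in $L$, some $g\neq1$ in $\Delta$ fixes the place of $E$ below $Q$. Then $v_q=\chi(g)v_q$, so $v_q=0$, and likewise $\bar v_q=0$. Every other $q$ is unramified in $F$ by (H1). Therefore
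$$v_q(p^{m-1}x)=\tau\bar v_q(x)\ \text{ for all }q,\qquad \varphi_q(p^{m-1}x)=\tau\bar\varphi_q(x)\ \text{ for }q\in\mathcal P_m.$$
A balanced tensor killed by the maximal ideal is invariant in every factor, so it is $p^{m-1}$ times a unique element of $\bar H^{\otimes r}$. Using (T1), we obtain
$$\operatorname{soc}\mathcal S^n=\bar{\mathcal S}^n,\qquad \operatorname{soc}\mathrm{KS}_r(\mathcal Q)_m\hookrightarrow\overline{\mathrm{KS}}_r(\mathcal Q). \tag{3}$$

## 3. Kolyvagin systems over the residue field

Let $\mathcal Q=\mathcal P_{m'}$ with $m'\ge1$. In this section all modules are the barred ones, and we omit the bars.

Consider the divisor map $(v_\ell):H\to\bigoplus_\ell k$, where $\ell$ runs over all primes that split completely in $L$. Its kernel is $V=\mathcal S^1$ and its cokernel is $C=\mathrm{Cl}(L)_\chi/p$. Write $[\ell]\in C$ for the image of the basis vector at $\ell$, and put $s=\dim C$. By (2), $\dim V=r+s$.

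Let $V_n\subset V$ be the common kernel of the $\varphi_q$ with $q\mid n$, and let $j(n)$ be its codimension. Let $\Psi_n$ be the space of families $\psi=((\psi(\ell))_\ell,(a_q)_{q\mid n})$ in $k$ such that
$$\sum_\ell\psi(\ell)v_\ell+\sum_{q\mid n}a_q\varphi_q=0\quad\text{on }H. \tag{4}$$
The families with all $a_q=0$ form $C^*$. A vector $(a_q)$ occurs exactly when $\sum a_q\varphi_q$ vanishes on $V$. Hence
$$\dim\Psi_n=s+\nu(n)-j(n). \tag{5}$$

**Lemma 1.** *If $x\in H$ and $\psi,\psi'\in\Psi_n$ are non-zero, then $\varphi_\ell(x)\psi(\ell)\psi'(\ell)\neq0$ for infinitely many $\ell\in\mathcal Q$.*

*Proof.* The left side of (4) defines a continuous homomorphism from the idèles of $L$ to $k$ that is trivial on $L^\times$. It is non-zero, as one sees by evaluating on local units and uniformizers. By class field theory, $\psi$ gives a non-zero homomorphism $G_L\to k$ taking the Frobenius at $\ell$ to $\psi(\ell)$ for $\ell\nmid n$. The same holds for $\psi'$. Both remain non-zero on $G_{L(\mu_p)}$.

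By Kummer theory, $x$ gives a non-zero homomorphism $G_{L(\mu_p)}\to k\otimes\mu_p$. For almost all $\ell\in\mathcal Q$, its value at Frobenius is non-zero exactly when $\varphi_\ell(x)\ne0$.

Each of these three homomorphisms $f$ satisfies $f(g\sigma g^{-1})=\theta(g)f(\sigma)$ for $g\in G_K$, where $\theta$ is $\chi$ or $\omega\chi^{-1}$. In both cases $\theta\neq1,\omega$.

Put $\Omega=EH_KK^{[m']}$ and $\Omega_0=EH_K(\mu_{p^{m'}})$. Conjugation acts on $\mathrm{Gal}(\Omega/\Omega_0)$ by the cyclotomic character, and $\Omega_0/K$ is abelian. If $f$ vanished on $G_\Omega$, it would vanish on $G_{\Omega_0}$ because $\theta\ne\omega$, and then everywhere because $\theta\ne1$.

So the three kernels in $G_\Omega$ are open subgroups of index at least $3$. They share an open subgroup, so they do not cover $G_\Omega$. Apply Chebotarev's theorem to an element outside their union. ∎

Call $n$ *basic* if the $[q]$, $q\mid n$, form a basis of $C$ and the $\varphi_q|_V$, $q\mid n$, are linearly independent. Then $\mathcal S^n=V$, and $\mathcal S(n)=V_n$ has dimension $r$. Write $\psi_{n,q}\in C^*$ for the dual basis.

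Basic products exist. Given fewer than $s$ primes $q$, choose a non-zero $\psi\in C^*$ killing their classes and a non-zero $x\in V$ killed by their $\varphi_q$. Lemma 1 supplies the next prime.

**Proposition 2.** *A non-zero Kolyvagin system $\kappa$ has $\kappa_n\neq0$ for every basic $n$. In particular, $\dim_k\mathrm{KS}_r(\mathcal Q)\le1$.*

*Proof.* For any $n$, any $\psi\in\Psi_n$ and any $\ell\in\mathcal Q$ not dividing $n$, applying (4) to $\kappa_{n\ell}$ gives
$$\psi(\ell)\varphi_\ell(\kappa_n)+\sum_{q\mid n}\psi(q)\varphi_q(\kappa_{n\ell/q})=0. \tag{6}$$

*Step 1: $\kappa_n\ne0$ for some basic $n$.* Choose $n$ with $\kappa_n\ne0$ and $\nu=\nu(n)$ minimal. If $\nu(n')=\nu$, then $v_q(\kappa_{n'})=\varphi_q(\kappa_{n'/q})=0$ for all $q\mid n'$, so $\kappa_{n'}\in\bigwedge^rV_{n'}$. In particular $\dim V_n\ge r$, that is, $j(n)\le s$.

For any non-zero $\psi\in\Psi_n$, apply Lemma 1 to $\psi$ and a non-zero contraction of $\kappa_n$. This gives an $\ell$ for which the first term of (6) is non-zero. Hence the map
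$$\Psi_n\to k^\nu,\qquad\psi\mapsto(\psi(q))_{q\mid n},$$
is injective. By (5) it is bijective and $j(n)=s$.

Now fix $q\mid n$, and take the $\psi$ that maps to the standard basis vector at $q$. With $\ell$ as above, (6) gives $\varphi_q(\kappa_{n\ell/q})\ne0$. But $\kappa_{n\ell/q}$ lies in $\bigwedge^rV$ and is killed by $\varphi_{q'}$ for all $q'\mid n/q$. So the $\varphi_q|_V$ are independent. Thus $\Psi_n=C^*$, and the bijection above says that the $[q]$ form a basis of $C$.

*Step 2: exchanging a prime.* Let $n$ be basic and $q\mid n$. Suppose that $\ell\in\mathcal Q$ satisfies
$$\varphi_\ell(V_n)\ne0,\qquad\psi_{n,q}(\ell)\neq0.$$
Then $\ell\nmid n$, the product $n'=n\ell/q$ is basic, and $\varphi_q(V_{n'})\ne0$. Equation (6) reads
$$\psi_{n,q}(\ell)\varphi_\ell(\kappa_n)=-\varphi_q(\kappa_{n'}).$$
A non-zero functional acts injectively on a top exterior power. So $\kappa_n=0$ if and only if $\kappa_{n'}=0$.

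*Step 3: exchanges link any two basic products $n\neq n'$.* It suffices to increase the number of common primes.

If $V_n\ne V_{n'}$, some $\ell\mid n'$ has $\varphi_\ell(V_n)\neq0$. The class $[\ell]$ is not in the span of the classes of the common primes. So $\psi_{n,q}(\ell)\neq0$ for some $q\mid n$ with $q\nmid n'$. Exchange $q$ for $\ell$.

If $V_n=V_{n'}$, choose primes $q\mid n$ and $q'\mid n'$ that are not common. Apply Lemma 1 to a non-zero $x\in V_n$, $\psi_{n,q}$ and $\psi_{n',q'}$. Exchange both $q$ and $q'$ for the resulting $\ell$. ∎

## 4. Proof of part 2

Return to general $F$ and $m$. Let $\mathcal Q=\mathcal P_{m'}$ with $m'\geq m$, and fix a basic $n$.

**Stark systems.** Let $n'$ be a multiple of $n$. The classes of its primes span $C$, so $\dim\bar{\mathcal S}^{n'}=r+\nu(n')$. By (3), $\mathcal S^{n'}$ embeds in $R^{r+\nu(n')}$. By (2), its submodule $U^{n'}/M$ already has the same order as $R^{r+\nu(n')}$. Therefore
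$$\mathcal S^{n'}=U^{n'}/M\cong R^{r+\nu(n')},\qquad\mathrm{Cl}^{n'}=0. \tag{7}$$
The map $(v_q)_{q\mid n'/n}:\mathcal S^{n'}\to R^{\nu(n'/n)}$ has kernel $\mathcal S^n$, so it is onto by counting. Inserting these $v_q$ is therefore an isomorphism between the top exterior powers. The multiples of $n$ are cofinal, so
$$\textstyle\mathrm{SS}_r(\mathcal Q)_m\cong\bigwedge^{r+s}\mathcal S^n\cong R.$$

**The regulator.** On socles, $(\varphi_q)_{q\mid n}:\mathcal S^n\to R^s$ is the surjection $V\to k^s$. For a free module $P$, multiplication by $\tau$ identifies $P\otimes_Rk$ with $\operatorname{soc}P$. So this map is onto by Nakayama's lemma. The $\varphi_q$ are thus part of a basis of $(\mathcal S^n)^*$, and $\mathcal R$ is injective. By (3) and Proposition 2 we have injections
$$R\cong\mathrm{SS}_r(\mathcal Q)_m\xrightarrow{\ \mathcal R\ }\mathrm{KS}_r(\mathcal Q)_m\hookrightarrow R.$$
Since $R$ is finite, both are bijective.

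**The Fitting ideal.** By (7) there is a free presentation
$$\mathcal S^n\xrightarrow{(v_q)_{q\mid n}}R^s\to\mathrm{Cl}(E)_\chi/M\to0.$$
If $\epsilon$ is a generator, then $\mathcal R(\epsilon)_1=\epsilon_1$ is obtained by inserting the $v_q$ into a generator of $\bigwedge^{r+s}\mathcal S^n$. Its image is the ideal of $s\times s$ minors of this presentation, which is $\mathrm{Fitt}^0_R(\mathrm{Cl}(E)_\chi/M)$.

**The limit.** Choose the basic $n$ with all its primes in $\mathcal P_{m+1}$. The descriptions above show that restriction from $\mathcal P_m$ to $\mathcal P_{m+1}$ is bijective on both kinds of system at level $m$. By (7), reduction of tensors from level $m+1$ to level $m$ takes generators to generators. The transition maps are reduction followed by the inverse of restriction, and they commute with $\mathcal R$. So the limits are free of rank one over $\mathcal O[\Gamma]$ and isomorphic under $\mathcal R$.

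If $p^a$ kills $\mathrm{Cl}(E)_\chi$, then reduction from level $m+a$ maps $\mathcal S^1$ into $U_F/p^m$. For $\kappa\in\mathrm{KS}_r$, the tensors $\kappa_1$ at the finite levels therefore define an element $\kappa_1\in\bigcap^rU_F$. If $\kappa$ is a basis, its image is $\mathrm{Fitt}^0_{\mathcal O[\Gamma]}(\mathrm{Cl}(E)_\chi)$, since this holds modulo every $p^m$. Fitting ideals commute with base change, so part 2 follows. ∎

This Fitting ideal contains a power of $p$. Consequently **$\kappa\mapsto\kappa_1$ is injective on $\mathrm{KS}_r$**, which gives the uniqueness in part 1.

## 5. Proof of part 1

### 5.1. A congruence

Let $q\in\mathcal P_1$ with $K(q)\subset\mathcal K$, and put $\mathrm N_q=\sum_{\sigma\in G_q}\sigma$. Write $\mathrm{loc}$ for the map from $X_B$ to the $\chi$-part of the pro-$p$ completion of $(LB\otimes_KK_q)^\times$. Elements with zero valuation above $q$ map to torsion elements. On these, inertia at $q$ acts trivially and $\mathrm{Fr}_q$ acts as $\mathrm Nq$.

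**Lemma 3.** *Let $c$ be an Euler system of rank one. Let $B\subset\mathcal K$ be finite over $K$, unramified at $q$, and contain $K(1)$. Put*
$$w_B=c_{BK(q)}-\frac{\mathrm Nq-1}{M_q}\,\mathrm{Fr}_q^{-1}c_B.$$
*Then $\mathrm N_qw_B=(1-\mathrm Nq\,\mathrm{Fr}_q^{-1})c_B$ and $\mathrm{loc}\,w_B=0$.*

*Proof.* The first formula follows from the norm relation. Localizing it gives $M_q\,\mathrm{loc}\,w_B=0$.

Suppose that $B'/B$ is a finite extension inside $\mathcal K$, unramified at $q$, with two properties: the residue degree at $q$ is divisible by $M_q$, and the Euler factor in the norm relation for $B'/B$ is invertible. Then $w_B$ is a unit times the norm of $w_{B'}$ from $B'K(q)$ to $BK(q)$. The element $\mathrm{loc}\,w_{B'}$ is killed by $M_q$. It is fixed by the decomposition group at $q$, because $\mu_{M_q}\subset K_q$. Its norm is therefore zero, as required.

It remains to find $B'$. Under (H2)(a), adjoin to $B$ a large finite layer of the $\mathbb Z_p$-power extension.

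Under (H2)(b), write $q=(\alpha)$ and $p^a=M_q[B:K]$. Both $LK^{[a]}$ and $K^{[a]}(\alpha^{1/p})$ are proper extensions of $K^{[a]}$. For the first, $[K^{[a]}:K(\mu_p)]$ is a power of $p$; the second is ramified at $q$. A group is not the union of two proper subgroups, so infinitely many primes $\ell$ split completely in $K^{[a]}$ but in neither extension.

Choose such an $\ell\nmid pq$ with $K(\ell)\subset\mathcal K$. Then $p^a\mid M_\ell$. Also $\mathrm{Fr}_q$ generates $G_\ell$, since $\alpha$ is not a $p$-th power modulo $\ell$. Finally $1-\mathrm{Fr}_\ell^{-1}$ is invertible on $\chi$-parts, since $\chi(\mathrm{Fr}_\ell)\ne1$. Take $B'=BK(\ell)$. ∎

### 5.2. The derivative

Assume until §5.4 that $F\supset K(1)$. Take any $m$ such that $K(q)\subset\mathcal K$ for all $q\in\mathcal P_m$. This holds for all large $m$.

Let $F(n)$ be the compositum of $F$ and the $K(\ell)$, $\ell\mid n$. Then $\mathcal H_n=\mathrm{Gal}(F(n)/F)$ is the product of its inertia groups $G_\ell$. For $\ell\mid n$, regard $\mathrm{Fr}_\ell$ as an element of $\mathcal H_n$ with trivial $G_\ell$-component. Let $\rho_\ell:\mathcal H_n\to\mathbb Z/M$ be the exponent of $\sigma_\ell$. For $c\in\mathrm{ES}_r$ put
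$$c_n=c_{F(n)},\qquad D_\ell=\sum_{i=0}^{M_\ell-1}i\sigma_\ell^i,\qquad D_n=\prod_{\ell\mid n}D_\ell.$$
Since $(1-\sigma_\ell)D_\ell=\mathrm N_\ell-M_\ell$, (T2) gives, for $\ell\mid d$,
$$(1-\sigma_\ell)D_dc_d=(1-\mathrm{Fr}_\ell^{-1})D_{d/\ell}c_{d/\ell}-M_\ell D_{d/\ell}c_d. \tag{8}$$
By induction, $D_dc_d$ is $\mathcal H_d$-invariant modulo $M$. Being balanced, it is invariant in every factor. By (1) it defines an alternating balanced tensor $\kappa'_d\in H^{\otimes r}$. Set
$$\kappa_n=\sum_{d\mid n}\delta_{n/d}\,\kappa'_d,\qquad\text{where }\delta_b=\det\big(\rho_\ell(\mathrm{Fr}_{\ell'})\big)_{\ell,\ell'\mid b},\quad\delta_1=1. \tag{9}$$

**Proposition 4.** *The family $(\kappa_n)$ is a Kolyvagin system.*

Every functional $\lambda$ on $H^{\otimes(r-1)}$ lifts to $X_F^{\otimes(r-1)}$. The lift extends compatibly to all $X_B^{\otimes(r-1)}$, since the inclusions $X_B\subset X_{B'}$ split. By (T2), $(c_B^\lambda)_B$ is an Euler system of rank one, and (9) attaches to it the family $(\kappa_n^\lambda)$. By (T1), it suffices to prove Proposition 4 for Euler systems of rank one.

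### 5.3. Proof of Proposition 4 in rank one

We have $\kappa'_d\in\mathcal S^d$, because $c_d$ is a unit and $F(d)/F$ is unramified outside $d$. Fix $n$ and $q\mid n$. It remains to show
$$v_q(\kappa_n)=\varphi_q(\kappa_{n/q}),\qquad\varphi_q(\kappa_n)=0.$$
We may replace $c$ by any Galois conjugate, so it suffices to compare coefficients of $1\in\Gamma$. Denote these coefficients of $v_q$ and $\varphi_q$ by $v,\varphi:H\to A$. They are the valuation and $\log_{\sigma_q}\circ\,\mathrm{rec}_Q$ of the component of $\mathrm{loc}$ at $Q$.

**Local formulas.** The extension $K(q)_Q/K_q$ is cyclic and totally tamely ramified, so it is $K_q(\pi^{1/M_q})$ for a uniformizer $\pi$. As $M_q$ is odd, $\pi$ is a norm. Put $\xi=(\sigma_q-1)\pi^{1/M}$, a primitive $M$-th root of unity written additively. If a local element over $K_q$ is written $x=a\pi+z$ with $z$ torsion, the tame symbol formula [Se, XIV §3] says
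$$v(x)=a,\qquad\varphi(x)\xi=\frac{1-\mathrm Nq}{M}\,z. \tag{10}$$
If moreover $x=My$ over $F(n)_Q$, then $y=a\pi^{1/M}+z'$ with $Mz'=z$. Hence
$$(\sigma_q-1)y=v(x)\xi,\qquad(\mathrm{Fr}_q-1)y=-\varphi(x)\xi. \tag{11}$$

**A cocycle that is a homomorphism.** For the rest of this proof, $d$ satisfies $q\mid d\mid n$. Put $w_d=w_{F(d/q)}$. The operator $D_q$ acts on $c_{d/q}$ as $M_q(M_q-1)/2$, so $D_dw_d\equiv D_dc_d\pmod M$. Lift $\kappa'_d$ to $X_F$ and write
$$\kappa'_d=D_dw_d+M\beta_d,\qquad\beta_d\in X_{F(d)}.$$
By Lemma 3, $\mathrm{loc}\,\kappa_d'=M\,\mathrm{loc}\,\beta_d$. Thus
$$h_d(\sigma)=(\sigma-1)\,\mathrm{loc}\,\beta_d=\mathrm{loc}\Big(\tfrac1M(1-\sigma)D_dw_d\Big)$$
is a cocycle on $\mathcal H_n$ killed by $M$. We compute it on the generators $\sigma_\ell$.

* If $\ell\nmid d$, then $h_d(\sigma_\ell)=0$.
* If $\ell\mid d/q$, then (8) also holds for $w$. Since $\mathrm{loc}\,w_d=0$, it gives $h_d(\sigma_\ell)=h_{d/\ell}(\mathrm{Fr}_\ell^{-1})$.
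* For $\ell=q$, lift $\kappa'_{d/q}\in\mathcal S^{d/q}$ to an $x\in X_F$ with zero valuation above $q$, and write $D_{d/q}c_{d/q}=x+My$. Then $\mathrm{loc}\,y$ is torsion, so it is killed by $1-\mathrm Nq\,\mathrm{Fr}_q^{-1}$. Lemma 3 gives
$$h_d(\sigma_q)=\mathrm{loc}\Big(\tfrac1M(1-\mathrm Nq\,\mathrm{Fr}_q^{-1})(x+My)\Big)=\frac{1-\mathrm Nq}{M}\,\mathrm{loc}\,x.$$

A cocycle whose values on generators are invariant is a homomorphism into the invariants. By induction on $\nu(d)$, this applies to every $h_d$.

Write the component of $h_d$ at $Q$ as $g_d\xi$, where $g_d:\mathcal H_n\to A$ is a homomorphism. Then $g_d=\sum_{\ell\mid d}g_d(\sigma_\ell)\rho_\ell$. The computations above, with (10) and (11), give
$$\begin{aligned}g_d(\sigma_q)&=v(\kappa'_d)=\varphi(\kappa'_{d/q}),\\ g_d(\mathrm{Fr}_q)&=-\varphi(\kappa'_d),\\ g_d(\sigma_\ell)&=-g_{d/\ell}(\mathrm{Fr}_\ell)\qquad(\ell\mid d/q).\end{aligned} \tag{12}$$
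The first line proves the finite–singular relation:
$$v(\kappa_n)=\sum_d\delta_{n/d}\,v(\kappa'_d)=\sum_d\delta_{n/d}\,\varphi(\kappa'_{d/q})=\varphi(\kappa_{n/q}).$$

**The transverse condition.** For $b\mid n/q$ and a homomorphism $g:\mathcal H_n\to A$, let $[g]_b$ be the determinant $\delta_{qb}$ with $\rho_q$ replaced by $g$ in the row indexed by $q$. Take $b=n/d$. Linearity in $g$ gives
$$[g_d]_b=g_d(\sigma_q)\,\delta_{qb}+\sum_{\ell\mid d/q}g_d(\sigma_\ell)\,[\rho_\ell]_b.$$
Expansion along the row indexed by $q$ gives
$$[g_d]_b=g_d(\mathrm{Fr}_q)\,\delta_b-\sum_{\ell\mid b}g_d(\mathrm{Fr}_\ell)\,[\rho_\ell]_{b/\ell}.$$
(To check the sign of a cofactor, list $q$ first and $\ell$ second among both rows and columns.)

Sum both identities over $d$. By the last line of (12), the term $(d,\ell)$ of the second double sum, with its sign, equals the term $(d\ell,\ell)$ of the first. Subtracting therefore leaves
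$$0=\sum_d\big(\delta_{qn/d}\,\varphi(\kappa'_{d/q})+\delta_{n/d}\,\varphi(\kappa'_d)\big)=\varphi(\kappa_n).$$
This proves Proposition 4. ∎

### 5.4. Conclusion

For general $F$, carry out the construction for $F_1=FK(1)$, which has the same sets $\mathcal P_m$. Then apply the norm for $F_1/F$ to one tensor factor. By (1) the resulting tensors lie in $H^{\otimes r}$. They still satisfy the conditions in (T1), because $F_1/F$ is unramified and splits completely above $\mathcal P_m$.

The systems obtained for different large $m$ are compatible under reduction, by (9). They define $\mathcal D(c)\in\mathrm{KS}_r$ with $\mathcal D(c)_1=c_F$. The construction is $\mathcal O[[G_K]]$-linear. The uniqueness proved in §4 shows that it is canonical and agrees with the map of [BSS4]. The theorem is proved. ∎

## 6. Application: the refined class number formula

The explicit formula (9) also gives [BSS4, Theorem 4.6] quickly, by the strategy of [MR2, BSS4].

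Assume (H1) and (H2), that $F\supset K(1)$, and that $\mathcal K$ contains every $K(q)$. Let $n$ run over square-free products of primes in $\mathcal P_0$. Given $c\in\mathrm{ES}_r$, let $c_n$ be $c_{F(n)}$ times the factors $1-\mathrm{Fr}_q^{-1}$ for those $q\mid n$ with $G_q=1$.

Suppose that elements $\epsilon_n\in\bigcap^{r+\nu(n)}_{\mathcal O[\Gamma]}U^n$ satisfy the Stark compatibility and $\epsilon_1=c_F$. In the setting of [BSS4, §4], the Rubin–Stark conjecture provides such $c$ and $\epsilon$.

Let $I$ be the augmentation ideal of $\mathbb Z[\mathcal H_n]$. Define $\mathrm{Rec}_n(\epsilon_n)$ by inserting, in each argument labelled $q$, the local reciprocity map
$$\varphi_q\otimes(\sigma_q-1)+v_q\otimes(\mathrm{Fr}_q-1).$$
Here $\varphi_q$, which is defined modulo $M_q$, is lifted to a functional $U^n\to\mathcal O[\Gamma]$.

**Corollary.** *In $X_{F(n)}^{\otimes r}\otimes\mathbb Z[\mathcal H_n]/I^{\nu(n)+1}$ one has*
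$$\sum_{\sigma\in\mathcal H_n}\sigma c_n\otimes\sigma^{-1}=\mathrm{Rec}_n(\epsilon_n).$$

*Proof.* Use induction on $\nu(n)$; the case $n=1$ is the assumption. Let $P_q$ be the endomorphism of $\mathbb Z[\mathcal H_n]$ sending $\sigma_q$ to $1$ and fixing the other generators. It takes each side to $1-\mathrm{Fr}_q^{-1}$ times the corresponding side for $n/q$. So every $P_q$ kills the difference, and it suffices to compare the two sides after applying $\prod_{q\mid n}(1-P_q)$.

This operator retains only the coefficient of $\prod_{q\mid n}(\sigma_q-1)$. That product is killed by $M=\min_{q\mid n}M_q$, so we may assume $M>1$ and work modulo $M$. The two coefficients are
$$(-1)^{\nu(n)}\kappa'_n\qquad\text{and}\qquad\sum_{d\mid n}(-1)^{\nu(d)}\,\mathrm{per}_{n/d}\,\mathcal R(\epsilon)_d,$$
where $\mathrm{per}_b$ is the permanent of the matrix defining $\delta_b$.

Now $\mathcal R(\epsilon)=\mathcal D(c)$, since both have first term $c_F$. By (9), the coefficients agree provided that
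$$\sum_{d\mid b}(-1)^{\nu(b/d)}\,\mathrm{per}_{b/d}\,\delta_d=0\qquad(b\ne1).$$
Expand this sum over permutations of the primes dividing $b$. Each cycle, of length $i$ say, contributes the factor $(-1)^i+(-1)^{i-1}=0$. ∎
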